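\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\om}{\Omega}
\newcommand{\eps}{\epsilon}
\newcommand{\gm}{\gamma^-}
\newcommand{\gp}{\gamma^+}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Har}{\mathcal{H}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{On the boundary effect of small conductivity inhomogeneities of arbitrary contrast}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the leading term of the boundary voltage perturbation produced by small inhomogeneities in a homogeneous conductor, with no assumption on their geometry or on their contrast. The conductivity may be anisotropic, arbitrarily large in some places and arbitrarily small in others. We first introduce an energy which replaces the volume as the small parameter, and prove estimates whose constants do not depend on the contrast. We then show that in two dimensions the representation formula of Capdeboscq and Vogelius always holds, while in higher dimensions it must be completed by a positive nonlocal term. Finally, we prove that every expression of this type occurs, so that the list of possible leading terms is complete.
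\end{abstract}

\section{Introduction}

Many of the defects that one tries to locate from electrical boundary measurements are small, but have a conductivity very far from that of the surrounding medium. Cracks, voids, insulating membranes and metal fibres are typical examples. Their shape is unknown and so is their contrast. It is therefore natural to look for a description of their effect on the measurements which requires neither.

Asymptotic formulas for small inclusions of a given shape go back to Friedman and Vogelius \cite{FV}, and are the basis of many reconstruction methods (see \cite{AK}). Capdeboscq and Vogelius \cite{CV} removed all geometric assumptions. They proved that arbitrary measurable sets $\omega_n$ of vanishing volume and \emph{fixed} contrast act, to leading order, as a distribution of dipoles. Along a subsequence, the perturbation of the background potential $U$ at a boundary point $y$ is
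\begin{equation}\label{classical}
-|\omega_n|\int M(x)\nabla U(x)\cdot\nabla_x\mathcal N(x,y)\,d\mu(x)+o(|\omega_n|),
\end{equation}
where $\mathcal N$ is the Neumann function, $\mu$ is a measure and $M$ is a polarization tensor. Beretta, Cerutti, Manzoni and Pierotti \cite{BCMP} extended this to a semilinear model of cardiac ischemia. They combine an energy estimate with a better $L^2$ estimate, obtained by duality, which makes the nonlinear terms negligible.

What becomes of \eqref{classical} when the contrast is not controlled has been understood only in part. Expansions that are uniform in the conductivity are known for two geometries: inhomogeneities of small diameter (Nguyen and Vogelius \cite{NV}), and thin layers around a curve (Dapogny and Vogelius \cite{DV}, Charnley and Vogelius \cite{ChV}). For general sets, the closest result is due to Capdeboscq and Ong \cite{CO}. They allow a smooth variable background, and recover a formula of type \eqref{classical} for unbounded contrast under an $L^1$ smallness condition, together with further integrability or separation hypotheses. To our knowledge, the case in which both the geometry and the contrast are arbitrary has remained open.

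In the present paper we solve this problem for a homogeneous background. The volume is replaced by an energy computed from $N$ uniform fields, where $N$ is the dimension, and we assume only that this energy tends to zero. If $N=2$, the dipole formula then holds without exception. If $N\ge3$ it can fail, even under the $L^1$ condition. The correct formula has one more term, which describes resistors connecting distant points, and no other term can appear.

We use the scheme of \cite{BCMP,CV}: an energy estimate, an improved $L^2$ estimate, and weak$^*$ limits of normalized correctors. The $L^2$ estimate is false for arbitrary contrast, because an insulating shell can trap a region where the perturbation is of order one. We prove it for \emph{truncations} of the perturbation. It then allows us to discard the nonlinear terms which come from composing $U$ with the perturbed coordinates. The set where the truncation is active produces the nonlocal term.

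Several ideas come from other sources. Energies of capacitary type serve as small parameters for perturbed boundary conditions in \cite{BDV}; see also \cite{BDM}. Nonlocal effects of conducting fibres were found in homogenization by Fenchenko and Khruslov \cite{FK}. They were related to the Beurling--Deny formula \cite{BD} by Mosco \cite{Mo}, and classified by Camar-Eddine and Seppecher \cite{CS}. Their absence in the plane, as a consequence of the maximum principle, was shown for equicoercive energies by Briane and Casado-D\'iaz \cite{BC}. These homogenization results describe limits of energies. Here the limit is the background energy, and we study the normalized \emph{difference}, which has no sign and is not a Dirichlet form.

The plan is the following. Section 2 describes the model and the small parameter, and Section 3 contains the statements. The estimates are established in Section 4 and the asymptotic formula in Section 5. In Section 6 we construct inhomogeneities with a prescribed leading term. Two weighted Poincar\'e inequalities are proved in the Appendix.

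\section{The direct problem: conductivities of arbitrary contrast}

Let $\om\subset\R^N$, $N\ge2$, be a bounded smooth domain, and let $K\subset\om$ be compact. A measurable field $\gamma$ of symmetric positive definite matrices is called \emph{admissible} if $\gamma$ and $\gamma^{-1}$ are bounded and $\gamma=I$ outside $K$. None of our constants will depend on these bounds. Given a current $f\in H^{-1/2}(\partial\om)$ with zero mean, the potential solves
\begin{equation}\label{neumann}
\div(\gamma\nabla u)=0\ \text{ in }\om,\qquad \frac{\partial u}{\partial\mathbf n}=f\ \text{ on }\partial\om,\qquad \int_{\partial\om}u=0 .
\end{equation}

It is convenient to work with Dirichlet data. Let $\Har$ be the space of harmonic functions in $H^1(\om)$. For $U\in\Har$, let $v^\gamma_U\in U+H^1_0(\om)$ solve $\div(\gamma\nabla v)=0$, and put
\[
E_\gamma(U,U')=\int_\om\gamma\nabla v_U^\gamma\cdot\nabla v_{U'}^\gamma,\qquad \B_\gamma=E_\gamma-E_I .
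\]
Thus $\B_\gamma$ is the perturbation of the Dirichlet-to-Neumann form. We abbreviate $E_\gamma(U,U)$ to $E_\gamma(U)$, and do the same for other forms. By the Dirichlet principle, $E_\gamma(U)$ is nondecreasing in $\gamma$.

Let $\gp$ and $\gm$ be obtained from $\gamma$ by replacing each eigenvalue $\lambda$ with $\max(\lambda,1)$ and $\min(\lambda,1)$ respectively. Both $\gamma$ and $I$ lie between $\gm$ and $\gp$. Our small parameter is
\begin{equation}\label{gauge}
\eps(\gamma)=\sum_{i=1}^N\big(E_{\gp}(x_i)-E_{\gm}(x_i)\big).
\end{equation}
It is controlled by the $L^1$ size of the inhomogeneity:
\begin{equation}\label{L1}
\eps(\gamma)\le d(\gamma):=\int_{\{\gamma\ne I\}}\tr(\gamma+\gamma^{-1}).
\end{equation}
Indeed, $E_{\gp}(x_i)\le\int_\om\gp_{ii}$. Moreover, the inequality $\gm\eta\cdot\eta\ge2\eta_i-(\gm)^{-1}_{ii}$ gives $E_{\gm}(x_i)\ge2|\om|-\int_\om(\gm)^{-1}_{ii}$.

For a set $\omega$ with fixed conductivity $k\ne1$, $\eps(\gamma)$ is comparable to $|\omega|$, by \eqref{L1} and \eqref{basic} below. In general it can be much smaller than $d(\gamma)$.

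\section{Statement of the problem and main result}

We want to describe $\B_{\gamma_n}$ when $\eps(\gamma_n)\to0$. We call \emph{first order form} an expression
\begin{equation}\label{form}
\B(U,U')=\int_KM\nabla U\cdot\nabla U'\,d\mu+\iint_{K\times K}\big(U(x)-U(x')\big)\big(U'(x)-U'(x')\big)\,d\kappa(x,x').
\end{equation}
Here $\mu$ is a finite positive measure and $M\in L^\infty(\mu)$ is a symmetric matrix field. The measure $\kappa$ is positive, lives off the diagonal, and satisfies $\iint|x-x'|^2d\kappa<\infty$. The form is \emph{local} if it can be written with $\kappa=0$.

For $y\in\partial\om$, let $\mathcal N(\cdot,y)$ be the harmonic function with normal derivative $\delta_y-1/|\partial\om|$ and zero mean on $\partial\om$.

\begin{theorem}\label{main}
Let $\gamma_n$ be admissible conductivities with $0<\eps_n:=\eps(\gamma_n)\to0$. Then there exist a subsequence and a first order form $\B$ such that
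\begin{equation}\label{expansion}
\big|\B_{\gamma_n}(U,U')-\eps_n\B(U,U')\big|\le o(\eps_n)\,\|U\|_{L^1(\om)}\|U'\|_{L^1(\om)}
\end{equation}
uniformly for $U,U'\in\Har$. If $u_n$ and $U$ solve \eqref{neumann} with conductivities $\gamma_n$ and $I$, then
\begin{equation}\label{pointwise}
u_n(y)-U(y)=-\eps_n\,\B\big(U,\mathcal N(\cdot,y)\big)+o(\eps_n)\qquad\text{uniformly for }y\in\partial\om .
\end{equation}
If $N=2$, the form $\B$ is local.
\end{theorem}

\begin{remark}
If $\gamma_n\ge I$ for all $n$, or $\gamma_n\le I$ for all $n$, then $\sum_i\B(x_i)=\pm1$. In these cases $\eps_n$ is the exact order of the perturbation. Otherwise the two parts of the inhomogeneity may cancel, as they already do for bounded contrast.
\end{remark}

By \eqref{L1} we obtain at once the following.

\begin{corollary}
Let $N=2$ and $0<d(\gamma_n)\to0$. Then a subsequence of $\B_{\gamma_n}/d(\gamma_n)$ converges to a local form, with no further hypothesis on $\gamma_n$.
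\end{corollary}

Our second result shows that Theorem \ref{main} cannot be improved.

\begin{theorem}\label{converse}
Let $K$ be convex with nonempty interior.
\begin{enumerate}
\item[(i)] Let $\B$ be any first order form if $N\ge3$, or any local form if $N=2$. There are admissible $\gamma_n$ and numbers $t_n\to0$ such that $\eps(\gamma_n)=O(t_n)$ and $\B_{\gamma_n}/t_n\to\B$ on $\Har\times\Har$.
\item[(ii)] If $N\ge3$, there are scalar admissible $\gamma_n\ge1$ with $d(\gamma_n)\to0$ such that $\B_{\gamma_n}/d(\gamma_n)$ converges to a form which is not local.
\end{enumerate}
\end{theorem}

\section{Estimates independent of the contrast}

Fix $\chi\in C_c^\infty(\om)$ equal to $1$ near $K$. Fix also $d_0>0$ so small that $\{x\in\om:\operatorname{dist}(x,\partial\om)\le2d_0\}$ is a collar of $\partial\om$ which misses the support of $\chi$. Put
\[
O=\{x\in\om:\operatorname{dist}(x,\partial\om)>d_0\},\qquad\|U\|_*=\sup_O|U| .
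\]
In Sections 4 and 5, $C$ depends only on $\om$ and $K$, and $\eps=\eps(\gamma)\le1$. We take $U\in\Har$ with $\|U\|_*\le1$ and split it as
\[
U=F+H,\qquad F=\chi U\in C_c^\infty(\R^N).
\]
Then $\|F\|_{C^3}\le C$, and $H=0$ near $K$.

We write $v,v^-$ for $v_U^\gamma,v_U^{\gm}$, and put $w=v-U$, $w^-=v^--U$. The maps $V,V^\pm:\om\to\R^N$ have as components the solutions with data $x_1,\dots,x_N$ for $\gamma,\gamma^\pm$. We put $W=V-x$ and $W^\pm=V^\pm-x$. For a nonnegative matrix field $a$ we write
\[
|\eta|_a^2=a\eta\cdot\eta,\qquad\|\eta\|_a^2=\int_\om|\eta|_a^2 ,
\]
with a sum over the components in the case of maps. Finally, $T_\delta s=\max(-\delta,\min(s,\delta))$.

\subsection{Main estimates}

If $a\le b$ are admissible, the equation for $v^a_U$ gives
\begin{equation}\label{basic}
E_b(U)-E_a(U)=\|\nabla v_U^b\|^2_{b-a}+\|\nabla(v_U^b-v_U^a)\|_a^2 .
\end{equation}
We apply this to the data $x_i$ and to the pairs $(I,\gp)$, $(\gm,I)$, $(\gm,\gamma)$. Defining $g\ge0$ by
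\[
g^2=\tr(I-\gm)+|\nabla W^-|^2_{\gm}+|\nabla V|^2_{\gamma-\gm}+|\nabla W|^2_{\gm},
\]
we obtain
\begin{equation}\label{affine}
\|\nabla V^+\|^2_{\gp-I}+\|\nabla W^+\|_I^2\le\eps,\qquad\int_\om g^2\le C\eps .
\end{equation}
The currents $J_i=\gm\nabla V_i^-$ are divergence free. Since $J_i-\e_i=(\gm-I)\e_i+\gm\nabla W_i^-$ and $0\le\gm\le I$, they satisfy
\begin{equation}\label{flux}
|J_i-\e_i|\le Cg,\qquad|J_i\cdot\eta|\le(1+g)|\eta|_{\gm}\quad(\eta\in\R^N).
\end{equation}
From these facts alone we derive in the Appendix two Poincar\'e inequalities. For $\zeta\in H^1_0(\om)$, $t>0$ and $p=2N/(N-1)>2$,
\begin{align}
|\{|\zeta|>t\}|&\le C\eps+C\big(\|\nabla\zeta\|_{\gm}/t\big)^p,\label{P1}\\
\|\zeta\|_{L^2}&\le C\|\nabla\zeta\|_{\gm}+C\sqrt\eps\,\|\zeta\|_{L^\infty}.\label{P2}
\end{align}

We will also need the functional
\[
L(\zeta)=\int_\om(I-\gm)\nabla U\cdot\nabla\zeta=-\int_\om\gm\nabla U\cdot\nabla\zeta,\qquad\zeta\in H^1_0\cap L^\infty .
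\]
In the first integral $U$ may be replaced by $F$. Testing $\div(J_i-\e_i)=0$ with $\zeta\,\partial_iF$ and summing over $i$, we find
\begin{equation}\label{L}
\Big|L(\zeta)-\sum_i\int_\om\partial_iF\,\gm\nabla W_i^-\cdot\nabla\zeta\Big|\le C\int_\om|\zeta|(g+g^2).
\end{equation}

\begin{proposition}\label{energy}
We have $|\B_\gamma(U)|\le C\eps$, $\|w\|_{L^\infty}\le C$ and
\begin{equation}\label{en}
\|\nabla v\|^2_{\gamma-\gm}+\|\nabla(v-v^-)\|^2_{\gm}+\|\nabla w\|^2_{\gm}+\|w\|^2_{L^2}\le C\eps .
\end{equation}
In particular $\|W\|_{L^\infty}\le C$ and $\|W\|_{L^2}\le C\sqrt\eps$.
\end{proposition}

\begin{proof}
The function $b=F\circ V^+-F$ belongs to $H^1_0$ and satisfies $|\nabla b|\le C(|\nabla W^+|+|W^+|)$. Using $U+b$ as a competitor, we get from \eqref{affine} and the usual Poincar\'e inequality
\[
E_{\gp}(U)-E_I(U)\le\|\nabla b\|_I^2+\|\nabla(F\circ V^+)\|^2_{\gp-I}\le C\eps .
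\]

Next, $w$ is harmonic in the collar and vanishes on $\partial\om$, so that $\sup_{\om\setminus O}|w|\le C\|\nabla w\|_{\gm}$. The maximum principle for $v$ in $O$ then gives
\begin{equation}\label{sup}
\|w\|_{L^\infty}\le C(1+\|\nabla w\|_{\gm}),
\end{equation}
and the same holds for $w^-$. The equation for $v^-$ yields $\|\nabla w^-\|^2_{\gm}=L(w^-)$. By \eqref{L}, \eqref{P2} and \eqref{sup},
\[
\|\nabla w^-\|^2_{\gm}\le C\sqrt\eps\,\|\nabla w^-\|_{\gm}+C\eps\big(1+\|\nabla w^-\|_{\gm}\big).
\]
Hence $\|\nabla w^-\|^2_{\gm}\le C\eps$, and \eqref{basic} gives $E_I(U)-E_{\gm}(U)\le C\eps$.

We have proved that $E_{\gp}(U)-E_{\gm}(U)\le C\eps$, which bounds $\B_\gamma(U)$. Identity \eqref{basic} for the pair $(\gm,\gamma)$ bounds the first two terms in \eqref{en}, and therefore the third. The remaining bounds follow from \eqref{sup} and \eqref{P2}.
\end{proof}

\subsection{Estimate on the $L^2$ norm of the truncated perturbation}

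From now on $\gamma=\gamma_n$ is as in Theorem \ref{main}, and we drop the index $n$. The symbol $o(\cdot)$ refers to $n\to\infty$ with all other parameters fixed.

\begin{theorem}\label{L2}
For every $\delta\in(0,1]$ we have $\|T_\delta w\|^2_{L^2}\le C\delta^2\eps+o(\eps)$.
\end{theorem}

\begin{proof}
We first show that, for $\phi\in C^{1,1/2}(\overline\om)$ vanishing on $\partial\om$,
\begin{equation}\label{weak}
\Big|\int_\om\gm\nabla w\cdot\nabla\phi\Big|\le C\eps^{3/4}\|\phi\|_{C^{1,1/2}} .
\end{equation}
Let $\|\phi\|_{C^{1,1/2}}=1$, and extend $\phi$ to $\R^N$ with comparable norm. We write $w=w^-+(v-v^-)$. The contribution of $w^-$ is $L(\phi)=O(\eps)$. Since $\phi\circ V\in H^1_0$, the equations for $v^-$ and $v$ give
\[
\int_\om\gm\nabla(v-v^-)\cdot\nabla(\phi\circ V)=-\int_\om(\gamma-\gm)\nabla v\cdot\nabla(\phi\circ V)=O(\eps).
\]
Moreover $|\nabla(\phi\circ V-\phi)|_{\gm}\le C(g+|W|^{1/2})$, and the $L^2$ norm of the right-hand side is at most $C\eps^{1/4}$. Together with \eqref{en}, this proves \eqref{weak}.

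Now fix $A\ge1$, and put $t=A\sqrt\eps$ and $\zeta=T_tw$. Let $\phi\in H^1_0$ solve $\Delta\phi=\zeta$. Elliptic regularity gives
\[
\|\phi\|_{C^{1,1/2}}\le Ct,\qquad\|\phi\|_{H^2}\le C\|\zeta\|_{L^2}\le Ct .
\]
Testing $\div J_i=0$ with $\zeta\,\partial_i\phi$, we obtain
\begin{align*}
\|\zeta\|_{L^2}^2&=-\sum_i\int_\om\zeta\,(J_i-\e_i)\cdot\nabla\partial_i\phi-\sum_i\int_\om\partial_i\phi\,J_i\cdot\nabla\zeta\\
&=-\int_\om\gm\nabla\phi\cdot\nabla\zeta+O(t^2\sqrt\eps+t\eps)
=\int_{\{|w|>t\}}\gm\nabla\phi\cdot\nabla w+o(\eps),
\end{align*}
where the last step uses \eqref{weak}. Choose $q>2$ with $H^1(\om)\subset L^q(\om)$. By H\"older's inequality and \eqref{P1}, the last integral is at most
\[
C\sqrt\eps\,\|\zeta\|_{L^2}\,(\eps+A^{-p})^{1/2-1/q}.
\]
Hence $\|T_tw\|_{L^2}^2\le CA^{-p(1-2/q)}\eps+o(\eps)$. Using \eqref{P1} again, for large $n$,
\[
\|T_\delta w\|^2_{L^2}=\|T_tw\|_{L^2}^2+\int_t^\delta2s\,|\{|w|>s\}|\,ds\le\|T_tw\|_{L^2}^2+C\delta^2\eps+CA^{2-p}\eps .
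\]
We divide by $\eps$, let $n\to\infty$, and then let $A\to\infty$.
\end{proof}

\begin{corollary}\label{away}
Let $S_d=\{x\in\om:\operatorname{dist}(x,K)>d\}$, $d>0$. Then $w\to0$ uniformly on $S_d$, and $\|\nabla w\|_{L^2(S_d)}=o(\sqrt\eps)$.
\end{corollary}

\begin{proof}
The function $w$ is harmonic in $\om\setminus K$ and vanishes on $\partial\om$, so the first claim follows from \eqref{en}. For each $\delta$ we thus have $w=T_\delta w$ on $S_{d/2}$ for large $n$. The second claim follows from Caccioppoli's inequality and Theorem \ref{L2}, since $\delta$ is arbitrary.
\end{proof}

\subsection{Uniform convergence in the plane}

\begin{proposition}\label{plane}
If $N=2$, then $w\to0$ uniformly in $\om$.
\end{proposition}

\begin{proof}
For each $n$, solutions are continuous and satisfy the maximum principle \cite[Chapter 8]{GT}. Suppose that the claim fails. Changing the sign of $U$ if necessary, we have along a subsequence $w(x_n)\ge3\tau>0$, with $x_n\to x_0\in K$. Choose $r$ such that $B_{4r}=B_{4r}(x_0)\subset\subset\om$ and the oscillation of $U$ on $B_{4r}$ is less than $\tau$.

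Consider the component of $\{x\in B_r:v(x)>v(x_n)-\tau\}$ which contains $x_n$. By the maximum principle it is not relatively compact in $B_r$. For large $n$ it therefore contains an arc $\Gamma$ of diameter at least $r/2$, and $w>\tau$ on $\Gamma$. Take $\eta\in C_c^\infty(B_{2r})$ with $\eta=1$ on $B_r$, and put $\zeta=\eta\,T_1(w/\tau)$. Then $\zeta=1$ on $\Gamma$, while \eqref{flux} and \eqref{en} give
\begin{equation}\label{cross}
\sum_i\int_{B_{4r}}|J_i\cdot\nabla\zeta|\le C\|\nabla\zeta\|_{\gm}\to0 .
\end{equation}

In $B_{4r}$ write $J_i=\nabla^\perp\psi_i$ and $\e_i=\nabla^\perp\ell_i$. Up to order and sign, $\ell_1,\ell_2$ are the coordinates. By \eqref{flux}, we can normalize $\psi_i$ so that $\psi_i\to\ell_i$ in $H^1(B_{4r})$. Since $(\gm)^{-1}\nabla^\perp\psi_i$ is a gradient, $\psi_i$ solves an elliptic equation in divergence form, so it is continuous and satisfies the maximum principle.

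Given $y\in B_{3r}$ and $s<r/2$, there is a circle with center $y$ and radius in $(s,2s)$ on which $|\psi_i-\ell_i|\le C_s\|\psi_i-\ell_i\|_{H^1}$. Hence $|\psi_i(y)-\ell_i(y)|\le2s+o(1)$, and $\psi_i\to\ell_i$ uniformly in $B_{3r}$.

For fixed $n$, we mollify $\zeta$ and $\psi_i$. This changes them arbitrarily little, both uniformly and in $H^1$, so we may treat them as smooth, with $\zeta>1/2$ on $\Gamma$. For almost every $s\in(0,1/2)$, the level set $\{\zeta=s\}$ contains a smooth Jordan curve in $B_{3r}$ which encloses $\Gamma$. The oscillations of $\psi_1$ and $\psi_2$ on this curve add up to at least $r/2-o(1)$. By the coarea formula,
\[
\sum_i\int_{B_{4r}}|\nabla^\perp\psi_i\cdot\nabla\zeta|\ge\int_0^{1/2}\sum_i\int_{\{\zeta=s\}}|\partial_{\rm tan}\psi_i|\,ds\ge\frac r4-o(1).
\]
This contradicts \eqref{cross}.
\end{proof}

\section{Proof of main result: the asymptotic formula}

We compare $v$ with $H+F\circ V$. The remainder
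\[
r_U=v-H-F\circ V=w-(F\circ V-F)
\]
belongs to $H^1_0\cap L^\infty$. It satisfies
\begin{equation}\label{rem}
|r_U|\le|w|+C|W|,\qquad\|\nabla r_U\|_{\gm}\le C\sqrt\eps .
\end{equation}
Its energy need not be $o(\eps)$, but the energy of its truncations is small.

\begin{proposition}\label{first}
For $\delta\in(0,1]$ we have $\|\nabla T_\delta r_U\|_\gamma^2\le C\delta\eps+o(\eps)$.
\end{proposition}

\begin{proof}
Put $Q_{ij}=\gamma\nabla V_i\cdot\nabla V_j$ and $\zeta=T_\delta r_U$. Splitting $\gamma=(\gamma-\gm)+\gm$, we see that $|Q-I|\le C(g+g^2)$. Testing the equation for $V_i$ with $\zeta\,\partial_iF(V)$ gives
\[
\int_\om\gamma\nabla(F\circ V)\cdot\nabla\zeta=-\int_\om\zeta\,Q:D^2F(V).
\]
Also $\int\gamma\nabla v\cdot\nabla\zeta=0$ and $\int\gamma\nabla H\cdot\nabla\zeta=\int\zeta\,\Delta F$. Therefore
\begin{align*}
\|\nabla\zeta\|^2_\gamma=\int_\om\gamma\nabla r_U\cdot\nabla\zeta&=\int_\om\zeta\,\big(Q:D^2F(V)-\Delta F\big)\\
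&\le C\int_\om|\zeta|(g^2+g+|W|)\le C\delta\eps+C\sqrt\eps\,\|\zeta\|_{L^2}.
\end{align*}
By \eqref{rem} and Theorem \ref{L2}, applied to $U$ and to the coordinates, $\|\zeta\|_{L^2}\le C\delta\sqrt\eps+o(\sqrt\eps)$.
\end{proof}

Fix $\delta\in(0,1]$ and a finite set $\mathcal U\subset\{U\in\Har:\|U\|_*\le1\}$. We define
\[
Z=\Big\{\max\Big(\max_i|W_i|,\ \max_{U\in\mathcal U}|r_U|\Big)>\delta\Big\},\qquad G=\om\setminus Z .
\]
We apply \eqref{P1} to the function inside the braces. Since $p>2$, we get
\begin{equation}\label{Z}
|Z|\le C\eps+o(\eps),
\end{equation}
and it is important that $C$ depends neither on $\delta$ nor on $\mathcal U$. By Corollary \ref{away}, $Z$ lies in any given neighborhood of $K$ for large $n$. Put
\[
\widetilde W_i=T_\delta W_i,\qquad\widetilde V=x+\widetilde W .
\]
Then $\widetilde V=V$ on $G$, and $\widetilde V$ takes values in a fixed closed ball $D$.

For $h\in H^1(\om)$, the least energy needed to extend $h$ from $G$ into $Z$ is
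\[
q(h)=\inf\Big\{\int_Z|\nabla a|^2_\gamma:\ a\in H^1(\om),\ a=h\text{ a.e. in }G\Big\}.
\]
To represent it, let $X\subset D\times D\times S^{N-1}$ be the closure of the set of triples $\big(x,x',\frac{x-x'}{|x-x'|}\big)$ with $x\ne x'$. For $\Phi\in C^1(\R^N)$, let $[\Phi]$ be the continuous function on $X$ which equals $(\Phi(x)-\Phi(x'))/|x-x'|$ for $x\neq x'$, and $\nabla\Phi(x)\cdot\theta$ at the points $(x,x,\theta)$. The next result is a version of the Beurling--Deny formula, proved by the classical resolvent argument.

\begin{proposition}\label{second}
For large $n$ there is a positive measure $m_n$ on $X$, with $m_n(X)\le C\eps+o(\eps)$, such that
\[
q(\Phi\circ\widetilde V)=\int_X[\Phi]^2\,dm_n\qquad\text{for all }\Phi\in C^1(\R^N).
\]
\end{proposition}

\begin{proof}
For $\eta,\lambda>0$ let
\[
q_{\eta,\lambda}(h)=\min_{a\in H^1(\om)}\Big\{\int_\om(\one_Z\gamma+\eta I)\nabla a\cdot\nabla a+\lambda\int_G(a-h)^2\Big\}.
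\]
Since $|G|>0$, there is a unique minimizer $Rh$. The operator $R$ is linear and symmetric on $L^2(G)$. It preserves positivity, and $R1=1$. Moreover $q_{\eta,\lambda}(h)=\lambda\int_G(h^2-hRh)$.

The bilinear form $(\Phi,\Psi)\mapsto\lambda\int_G(\Phi\circ\widetilde V)\,R(\Psi\circ\widetilde V)$ on $C(D)$ is nonnegative on pairs of nonnegative functions. It is therefore given by a positive symmetric measure $\nu$ on $D\times D$ (see \cite[Section 1.4]{FOT}). Using $R1=1$, we get
\[
q_{\eta,\lambda}(\Phi\circ\widetilde V)=\frac12\iint\big(\Phi(x)-\Phi(x')\big)^2d\nu=\int_X[\Phi]^2\,dm_{\eta,\lambda}
\]
for a positive measure $m_{\eta,\lambda}$ on $X$. Since $\sum_i[x_i]^2=1$, its mass is $\sum_iq_{\eta,\lambda}(\widetilde V_i)$, which is bounded for $\eta\le1$ and $n$ fixed.

If we let $\lambda\to\infty$ and then $\eta\to0$, then $q_{\eta,\lambda}(h)\to q(h)$ for every $h\in H^1(\om)$. Taking weak$^*$ limits in the same order gives $m_n$. Finally, $V_i$ is a competitor for $q(\widetilde V_i)$, so that
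\[
m_n(X)=\sum_iq(\widetilde V_i)\le\int_Z|\nabla V|^2_\gamma\le C\int_Z(1+g^2).
\]
We conclude by \eqref{Z} and \eqref{affine}.
\end{proof}

We can now expand the energy.

\begin{proposition}\label{third}
There are symmetric matrix fields $M_n$, with $\int_\om|M_n|\le C\eps+o(\eps)$ and $\int_{S_d}|M_n|=o(\eps)$ for each $d>0$, such that
\[
\Big|\B_\gamma(U)-\int_\om M_n\nabla F\cdot\nabla F-\int_X[F]^2dm_n\Big|\le C\delta\eps+o(\eps)\qquad\text{for all }U\in\mathcal U .
\]
\end{proposition}

\begin{proof}
Let $b=F\circ\widetilde V-F\in H^1_0$ and $a=U+b=H+F\circ\widetilde V$. On $G$ we have $a=v-T_\delta r_U$. For large $n$ the set $G$ contains a collar of $\partial\om$, so every competitor for $q(a)$ has the same trace as $U$. Consequently
\[
E_\gamma(U)\le\int_G|\nabla a|^2_\gamma+q(a)\le\|\nabla(v-T_\delta r_U)\|_\gamma^2=E_\gamma(U)+\|\nabla T_\delta r_U\|^2_\gamma .
\]
Since $H=0$ near $Z$, we have $q(a)=q(F\circ\widetilde V)$. In view of Propositions \ref{first} and \ref{second}, it remains to study
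\begin{equation}\label{split}
\int_G|\nabla a|^2_\gamma-E_I(U)=\int_G|\nabla a|^2_{\gamma-\gm}-\int_Z|\nabla a|^2_{\gm}-\|\nabla F\|^2_{I-\gm}+\|\nabla b\|^2_{\gm}-2L(b).
\end{equation}

By the chain rule,
\[
\nabla b=\sum_i\partial_iF\,\nabla\widetilde W_i+\varrho,\qquad\varrho=\sum_i\big(\partial_iF(\widetilde V)-\partial_iF\big)\nabla\widetilde V_i .
\]
On $K\cup Z$ this gives $\nabla a=\sum_i\partial_iF\,\nabla\widetilde V_i+\varrho$. We have $|\varrho|_{\gm}\le C|\widetilde W|(1+g)$ in $\om$, and $|\varrho|_{\gamma-\gm}\le C\delta g$ in $G$. By Theorem \ref{L2}, the integrals of the squares of these quantities are at most $C\delta^2\eps+o(\eps)$. In the same way, the error in \eqref{L} for $\zeta=b$ satisfies
\[
\int_\om|b|(g+g^2)\le C\delta\eps+o(\eps).
\]
By \eqref{affine} and \eqref{Z}, each field which multiplies $\varrho$ in \eqref{split} has norm at most $C\sqrt\eps+o(\sqrt\eps)$ in the corresponding weighted space. Hence, up to an error $C\delta\eps+o(\eps)$, the expression \eqref{split} equals $\int_\om M_n\nabla F\cdot\nabla F$, where
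\begin{align*}
(M_n)_{ij}={}&\one_G\,(\gamma-\gm)\nabla V_i\cdot\nabla V_j-\one_Z\,\gm\nabla\widetilde V_i\cdot\nabla\widetilde V_j-(I-\gm)_{ij}\\
&+\gm\nabla\widetilde W_i\cdot\nabla\widetilde W_j-\gm\nabla W_i^-\cdot\nabla\widetilde W_j-\gm\nabla W_j^-\cdot\nabla\widetilde W_i .
\end{align*}
We have $|M_n|\le C(g^2+\one_Z)$, which gives the first bound on $M_n$. On $S_d$, for large $n$, we have $|M_n|\le Cg|\nabla W|$. The second bound follows from Corollary \ref{away}.
\end{proof}

\smallskip\noindent
\emph{Proof of Theorem \ref{main}.} Let $U_1,U_2,\dots$ be dense in $\{U\in\Har:\|U\|_*\le1\}$ for the norm $\|\cdot\|_*$, and put $F_l=\chi U_l$. For each $j$ we apply Proposition \ref{third} with $\mathcal U=\{U_1,\dots,U_j\}$ and $\delta=1/j$. By a diagonal argument, there is one subsequence along which, for every $j$, the measures $M_n\,dx/\eps_n$ and $m_n/\eps_n$ have weak$^*$ limits $\mathsf M^j$ and $m^j$. Their masses are at most $C$, and $\mathsf M^j$ is supported in $K$. Moreover
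\[
\limsup_n\Big|\frac{\B_{\gamma_n}(U_l)}{\eps_n}-\int\nabla F_l\cdot d\mathsf M^j\,\nabla F_l-\int_X[F_l]^2dm^j\Big|\le\frac Cj\qquad(l\le j).
\]
Let $(\mathsf M,m)$ be a weak$^*$ limit point of $(\mathsf M^j,m^j)$. Then, for every $l$,
\begin{equation}\label{limit}
\frac{\B_{\gamma_n}(U_l)}{\eps_n}\to\int_K\nabla F_l\cdot d\mathsf M\,\nabla F_l+\int_X[F_l]^2\,dm .
\end{equation}

If $\Phi\in C^1_c(\R^N\setminus K)$, then $\Phi\circ\widetilde V$ vanishes near $Z$ for $j$ large and then $n$ large. Hence $\int[\Phi]^2dm=0$. It follows that $m$ is concentrated on the triples with $x,x'\in K$, where $F_l=U_l$. The part of $m$ on $\{x=x'\}$ contributes $\int(\nabla U_l\cdot\theta)^2dm$. We add it to $\mathsf M$ and write the sum as $M\mu$. The rest of $m$, divided by $|x-x'|^2$ and projected on $K\times K$, defines $\kappa$. Thus the right-hand side of \eqref{limit} is $\B(U_l)$ for a first order form $\B$.

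If $N=2$, then Proposition \ref{plane} and \eqref{rem} show that $Z$ is empty for large $n$. Hence $m=0$, and $\B$ is local.

By Proposition \ref{energy} and polarization,
\begin{equation}\label{bound}
|\B_{\gamma_n}(U,U')|\le C\eps_n\|U\|_*\|U'\|_* .
\end{equation}
Therefore $\B_{\gamma_n}/\eps_n\to\B$ on $\Har\times\Har$, uniformly on sets that are totally bounded for $\|\cdot\|_*$. The set $\{U\in\Har:\|U\|_{L^1}\le1\}$ is such a set, and \eqref{expansion} follows.

To prove \eqref{pointwise}, let $\widehat U_n\in\Har$ have the same trace as $u_n$. The two Neumann problems have the same datum, so $E_{\gamma_n}(\widehat U_n,U')=E_I(U,U')$. This means that
\[
E_I(\widehat U_n-U,U')=-\B_{\gamma_n}(\widehat U_n,U')\qquad\text{for all }U'\in\Har .
\]
Taking $U'=\widehat U_n-U$ and using \eqref{bound}, we get $\|\widehat U_n-U\|_{H^1}=O(\eps_n)$. Next take $U'=\int_{\partial\om}\mathcal N(\cdot,y)h(y)\,dS_y$ with $h$ smooth, so that $\|U'\|_{L^1(\om)}\le C\|h\|_{L^1(\partial\om)}$. By \eqref{expansion},
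\[
\Big|\int_{\partial\om}h(y)\Big(u_n(y)-U(y)+\eps_n\B\big(U,\mathcal N(\cdot,y)\big)\Big)dS_y\Big|\le o(\eps_n)\|h\|_{L^1(\partial\om)} .
\]
This is \eqref{pointwise}. \qed

\begin{remark}
In any dimension, the proof gives a local form whenever $w\to0$ uniformly for every $U$. For bounded contrast this follows from \eqref{en} and the De Giorgi--Nash estimate, and we recover the structure of \eqref{classical}.
\end{remark}

\section{Inhomogeneities with a prescribed leading term}

We begin with forms of the special type
\begin{equation}\label{finite}
\B(U)=\int_KM\nabla U\cdot\nabla U\,dx+\sum_l\lambda_l\big(U(a_l)-U(b_l)\big)^2 .
\end{equation}
Here $M$ is continuous, symmetric and supported in $K$. The sum is finite, $\lambda_l>0$, and the segments $[a_l,b_l]$ are disjoint and lie in the interior of $K$. For $N=2$ the sum is absent.

Each pair of points will be realized by two small conducting balls joined by a much thinner wire. Let $c_N=(N-2)|S^{N-1}|$. For small $t>0$ define $\rho_l$ by $c_N\rho_l^{N-2}=2\lambda_lt$. For $0<s<\min_l\rho_l$, let $\Sigma_l$ be the $s$-neighborhood of $[a_l,b_l]$, and put
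\[
h_l(x)=s^{1-N}\one_{\Sigma_l}(x)+\sum_{c\in\{a_l,b_l\}}\one_{B_{\rho_l}(c)}(x)\,\max(|x-c|,s)^{1-N}.
\]
As $t\to0$, $\int h_l$ tends to a positive multiple of $|a_l-b_l|$. Given $A\ge1$, we define
\[
\gamma_t=I+tM+At\sum_lh_l\,I .
\]
In this section $C$ may depend on the form \eqref{finite}, but not on $A$ or $t$.

\begin{proposition}\label{wires}
If $s=s(t)$ is small enough, then for $\|U\|_*\le1$
\begin{align*}
\limsup_{t\to0}\big|t^{-1}\B_{\gamma_t}(U)-\B(U)\big|&\le CA^{-1/2},\\
\limsup_{t\to0}t^{-1}\eps(\gamma_t)&\le2N\int_K|M|+\sum_l\lambda_l|a_l-b_l|^2 .
\end{align*}
\end{proposition}

\begin{proof}
The number $\B_{\gamma_t}(U)$ is the minimum over $w\in H^1_0$ of
\begin{equation}\label{min}
\|\nabla w\|^2_{L^2}+t\int_KM\nabla(U+w)\cdot\nabla(U+w)+At\sum_l\int h_l|\nabla(U+w)|^2 .
\end{equation}
If $\|\nabla w\|_{L^2}^2=O(t)$, the middle term is $t\int M\nabla U\cdot\nabla U+o(t)$.

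\emph{Upper bound.} For $c\in\{a_l,b_l\}$, let $\phi_c$ be the capacitary potential of $B_{\rho_l}(c)$ in $B_{\sqrt{\rho_l}}(c)$. Then $\|\nabla\phi_c\|^2_{L^2}=2\lambda_lt+o(t)$ and $\|\phi_c\|^2_{L^2}=o(t)$. Put
\[
k_l=\frac{U(a_l)+U(b_l)}2,\qquad w_0=\sum_l(k_l-U)(\phi_{a_l}+\phi_{b_l}).
\]
We have
\[
\|\nabla w_0\|_{L^2}^2=t\sum_l\lambda_l\big(U(a_l)-U(b_l)\big)^2+o(t).
\]
Segments have zero capacity for $N\ge3$. Hence there are cutoff functions $0\le\theta_l\le1$, equal to $1$ on $\Sigma_l$ and supported in disjoint neighborhoods of the segments, whose $H^1$ norms tend to zero with $s$. Put
\[
w=w_0+\sum_l\theta_l(k_l-U-w_0).
\]
For fixed $t$, the Lipschitz norm of $w_0$ is bounded independently of $U$. We can therefore choose $s(t)$ so that $\|\nabla(w-w_0)\|_{L^2}\le t$. Since $U+w$ is constant on the support of each $h_l$, we obtain $\B_{\gamma_t}(U)\le t\B(U)+o(t)$.

\emph{Lower bound.} Let $w$ be the minimizer of \eqref{min}, and $v=U+w$. By the upper bound, $\|\nabla w\|^2_{L^2}\le Ct$ and $\int h_l|\nabla v|^2\le C/A$ for small $t$. We fix $l$ and drop it from the notation.

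Translating along the segment, we see that the means of $v$ on $B_s(a)$ and $B_s(b)$ differ by at most $Cs^{1-N}\int_\Sigma|\nabla v|$. Integrating along rays, we see that the means of $v$ on $B_s(c)$ and $\partial B_\rho(c)$ differ by at most $C\int h|\nabla v|$. Let $\bar w_c(\sigma)$ be the mean of $w$ on $\partial B_\sigma(c)$. By the mean value property of $U$,
\[
\big|U(a)+\bar w_a(\rho)-U(b)-\bar w_b(\rho)\big|\le C\int h|\nabla v|\le CA^{-1/2}.
\]
For $\sigma<\sigma'\le\infty$, with $w$ extended by zero, we have the radial inequality
\[
\int_{B_{\sigma'}(c)}|\nabla w|^2\ge c_N\sigma^{N-2}\big(\bar w_c(\sigma)-\bar w_c(\sigma')\big)^2 .
\]
With $\sigma'=\infty$ it shows that $\bar w_c(\rho)$ is bounded and that $\bar w_c(\sqrt\rho)\to0$. With $\sigma=\rho$ and $\sigma'=\sqrt\rho$, it shows that the energy of $w$ in the two balls of radius $\sqrt\rho$ is at least
\[
2\lambda t\big(\bar w_a(\rho)^2+\bar w_b(\rho)^2\big)-o(t)\ge\lambda t\big(U(a)-U(b)\big)^2-CtA^{-1/2}-o(t).
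\]
Summing over $l$ proves the first estimate.

For the second, observe that $\gamma_t^+\le(1+t|M|+At\sum_lh_l)I$ and $\gamma_t^-\ge(1-t|M|)I$. We apply the preceding computation to these two conductivities, with $U=x_i$.
\end{proof}

\smallskip\noindent
\emph{Proof of Theorem \ref{converse}.} (i) Every first order form is the limit, at each $U\in\Har$, of forms \eqref{finite} for which $\int|M|+\sum_l\lambda_l|a_l-b_l|^2$ stays bounded. Indeed, we contract $M\mu$ slightly toward an interior point of $K$ and mollify it. We discard the part of $\kappa$ near the diagonal, and replace the rest by finitely many point masses in the interior of $K\times K$. Since $N\ge3$ when $\kappa\ne0$, a small displacement makes the segments disjoint.

For the $n$-th approximating form we choose $A$ large and then $t=t_n$ small. By Proposition \ref{wires}, we can arrange that $\eps(\gamma_n)=O(t_n)$ and $\B_{\gamma_n}(U_l)/t_n\to\B(U_l)$ for a dense sequence $U_l$. The bound \eqref{bound} extends the convergence to $\Har\times\Har$.

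(ii) Let $z=x_1+ix_2$, whose powers are harmonic. Extend forms bilinearly to complex functions, and put
\[
\Theta(\B)=4\B(z,z^3)-3\B(z^2,z^2).
\]
For any matrix $M$ we have $4M\nabla z\cdot\nabla z^3=3M\nabla z^2\cdot\nabla z^2$ at every point. Hence $\Theta$ vanishes on local forms. On the other hand, for $\B(U)=(U(a)-U(b))^2$ a direct computation gives
\[
\Theta(\B)=\big(z(a)-z(b)\big)^4 .
\]
Choose $a,b$ in the interior of $K$ with $z(a)\ne z(b)$, and apply Proposition \ref{wires} to this form. For a fixed large $A$, $\Theta(\B_{\gamma_t})/t$ stays away from zero as $t\to0$.

The conductivities $\gamma_t$ are scalar and at least $1$. The set $\{\gamma_t\neq I\}$ has measure $o(t)$, so $d(\gamma_t)/t$ has a finite positive limit. By Theorem \ref{main}, a subsequence of $\B_{\gamma_t}/d(\gamma_t)$ converges. The functional $\Theta$ does not vanish on its limit, which is therefore not local. \qed

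\section{Appendix: Poincar\'e inequalities}

The weight $\gm$ has no positive lower bound independent of the contrast, so the usual inequalities are not available. The following substitutes use only \eqref{affine}, \eqref{flux} and the equation $\div J_i=0$.

\begin{theorem}
Inequalities \eqref{P1} and \eqref{P2} hold with a constant which depends only on $\om$.
\end{theorem}

\begin{proof}
Let $S=\{|\zeta|>t\}$, $\sigma=|S|$ and $\eta=T_1(|\zeta|/t)$. Put $\Lambda=\|\nabla\zeta\|_{\gm}/t$, so that $\|\nabla\eta\|_{\gm}\le\Lambda$. Let $Y$ be the gradient of the Newtonian potential of $\one_S$, with the sign chosen so that $\div Y=\one_S$. Then
\[
\|\nabla Y\|_{L^2}\le\sigma^{1/2},\qquad\|Y\|_{L^\infty}\le C\sigma^{1/N},\qquad\|Y\|_{L^2(\om)}\le C\sigma^{\frac12+\frac1{2N}} .
\]
The first bound follows from Plancherel's theorem, and the second from rearrangement of the kernel $|x|^{1-N}$. The third is Young's convolution inequality, since this kernel is locally in $L^{2N/(2N-1)}$.

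Testing $\div J_i=0$ with $\eta Y_i$ and using \eqref{flux}, we get
\begin{align*}
\sigma=\int_\om\eta\,\div Y&=-\sum_i\int_\om\eta\,(J_i-\e_i)\cdot\nabla Y_i-\sum_i\int_\om Y_i\,J_i\cdot\nabla\eta\\
&\le C\sqrt\eps\,\sigma^{1/2}+C\big(\sigma^{\frac12+\frac1{2N}}+\sigma^{1/N}\sqrt\eps\big)\Lambda .
\end{align*}
Since $\sigma\le|\om|$, Young's inequality for products gives $\sigma\le C\eps+C\sigma^{1/N}\Lambda^2$. A second application gives $\sigma\le C\eps+C\Lambda^{2N/(N-1)}$, which is \eqref{P1}.

To obtain \eqref{P2}, write
\[
\|\zeta\|^2_{L^2}=\int_0^{\|\zeta\|_{L^\infty}}2t\,|\{|\zeta|>t\}|\,dt .
\]
We bound the measure by $|\om|$ for $t\le\|\nabla\zeta\|_{\gm}$, and by \eqref{P1} for larger $t$. Since $p>2$, the result is at most $C\|\nabla\zeta\|^2_{\gm}+C\eps\|\zeta\|^2_{L^\infty}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} H. Ammari, H. Kang, \emph{Reconstruction of Small Inhomogeneities from Boundary Measurements}, Lecture Notes in Math. 1846, Springer, 2004.

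\bibitem{BCMP} E. Beretta, M.C. Cerutti, A. Manzoni, D. Pierotti, On a semilinear elliptic boundary value problem arising in cardiac electrophysiology, arXiv preprint, 2014.

\bibitem{BD} A. Beurling, J. Deny, Dirichlet spaces, \emph{Proc. Nat. Acad. Sci. USA} 45 (1959).

\bibitem{BDM} E. Bonnetier, C. Dapogny, R. Moskalenko, Asymptotic expansion of the voltage potential under small Robin perturbations of its boundary conditions, arXiv:2609.05283.

\bibitem{BDV} E. Bonnetier, C. Dapogny, M.S. Vogelius, Small perturbations in the type of boundary conditions for an elliptic operator, \emph{J. Math. Pures Appl.} 167 (2022).

\bibitem{BC} M. Briane, J. Casado-D\'iaz, Asymptotic behaviour of equicoercive diffusion energies in dimension two, \emph{Calc. Var. Partial Differential Equations} 29 (2007).

\bibitem{CS} M. Camar-Eddine, P. Seppecher, Closure of the set of diffusion functionals with respect to the Mosco-convergence, \emph{Math. Models Methods Appl. Sci.} 12 (2002).

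\bibitem{CO} Y. Capdeboscq, S.C.Y. Ong, Extending representation formulas for boundary voltage perturbations of low volume fraction to very contrasted conductivity inhomogeneities, \emph{C. R. Math. Acad. Sci. Paris} 360 (2022).

\bibitem{CV} Y. Capdeboscq, M.S. Vogelius, A general representation formula for boundary voltage perturbations caused by internal conductivity inhomogeneities of low volume fraction, \emph{M2AN Math. Model. Numer. Anal.} 37 (2003).

\bibitem{ChV} M. Charnley, M.S. Vogelius, A uniformly valid model for the limiting behaviour of voltage potentials in the presence of thin inhomogeneities I, II, \emph{Asymptot. Anal.} 117 (2020).

\bibitem{DV} C. Dapogny, M.S. Vogelius, Uniform asymptotic expansion of the voltage potential in the presence of thin inhomogeneities with arbitrary conductivity, \emph{Chin. Ann. Math. Ser. B} 38 (2017).

\bibitem{FK} V.N. Fenchenko, E.Ya. Khruslov, Asymptotic behavior of solutions of differential equations with strongly oscillating matrix of coefficients which does not satisfy the condition of uniform boundedness, \emph{Dokl. Akad. Nauk Ukrain. SSR Ser. A} (1981), no. 4.

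\bibitem{FV} A. Friedman, M. Vogelius, Identification of small inhomogeneities of extreme conductivity by boundary measurements: a theorem on continuous dependence, \emph{Arch. Rational Mech. Anal.} 105 (1989).

\bibitem{FOT} M. Fukushima, Y. Oshima, M. Takeda, \emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed., de Gruyter, 2011.

\bibitem{GT} D. Gilbarg, N.S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{Mo} U. Mosco, Composite media and asymptotic Dirichlet forms, \emph{J. Funct. Anal.} 123 (1994).

\bibitem{NV} H.-M. Nguyen, M.S. Vogelius, A representation formula for the voltage perturbations caused by diametrically small conductivity inhomogeneities. Proof of uniform validity, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 26 (2009).

\end{thebibliography}

\end{document}
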